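# Pure multikinks with arbitrary asymptotic velocities: existence, uniqueness and smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the pure multikink solutions of a scalar field equation on the line with an even double-well potential. For any asymptotic velocities $u_1\le\dots\le u_n$, equal or not, and any sufficiently separated initial positions, there is exactly one multikink that stays well separated. The required separation is uniform as velocities merge. The solution depends smoothly on the positions and continuously on the velocities. No rate of convergence is assumed. For zero velocities this answers two questions of Jendrej and Lawrie. For distinct velocities it gives unconditional uniqueness of the multikinks of Chen and Jendrej.

## 1. Introduction

Let $U\ge 0$ be smooth and even, with $U>0$ on $(-1,1)$, $U(\pm1)=0$ and $U''(\pm1)=1$. After rescaling, this is the class of potentials in [JKL]. It contains the $\phi^4$ and sine-Gordon models. We study finite-energy solutions $\boldsymbol\phi=(\phi,\phi_t)$ of
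$$\phi_{tt}-\phi_{xx}+U'(\phi)=0. \tag{1.1}$$
We write $\|\cdot\|$ for the norm of $\mathcal E=H^1\times L^2$, and $\|\cdot\|_X$ for its restriction to a set $X\subset\mathbb R$.

The kink $H$ is the odd solution of $H'=\sqrt{2U(H)}$, and $M=\int H'^2$. We use two facts from [JKL, §2].

- For some $\kappa>0$, $H(x)=1-\kappa e^{-x}+O(e^{-2x})$ as $x\to\infty$. This can be differentiated any number of times, since $\sqrt{2U}$ is smooth on $[-1,1]$.
- The operator $-\partial_x^2+U''(H)$ is nonnegative, and $0$ is a simple isolated eigenvalue with eigenfunction $H'$.

### Previous results

Jendrej, Kowalczyk and Lawrie [JKL] proved that there is exactly one kink-antikink pair with vanishing asymptotic speeds, up to translations.

Jendrej and Lawrie [JL] treated *kink clusters*, that is, $n$ kinks with vanishing asymptotic speeds. They found the asymptotic law of the gaps and constructed a cluster for any widely separated initial positions. They proved uniqueness when all initial gaps are within a small constant of an explicit one-parameter family [JL, Theorem 3]. They deduced that the clusters form a topological $n$-manifold. They state the expectations that uniqueness holds for all widely separated positions and that the manifold is smooth.

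For pairwise distinct velocities and more general potentials, Chen and Jendrej [CJ] constructed multikinks that converge exponentially to a sum of travelling kinks. They showed that these form a smooth $2n$-manifold.

For comparison, the recent classification of multi-solitons of the 5D critical wave equation [MM2] assumes a convergence rate $t^{-1/2-\delta}$. Multi-solitons made of several clusters were constructed for the Hartree equation in [W].

### Statement of the results

Fix $n\ge2$ and $\bar u<1$, and let $\mathcal U=\{u\in\mathbb R^n:-\bar u\le u_1\le\dots\le u_n\le\bar u\}$.

A kink of momentum $p$ has Lorentz factor $\gamma(p)=\sqrt{1+p^2/M^2}$ and velocity $v(p)=p/(M\gamma(p))$. For $z=(a,p)\in\mathbb R^{2n}$ set $y_k=a_{k+1}-a_k$, $v_k=v(p_k)$, and
$$K_k=(-1)^kH\big(\gamma(p_k)(x-a_k)\big),\qquad \mathbf K_k=(K_k,-v_k\partial_xK_k),\qquad \mathbf\Psi(z)=\Big(\tfrac{1+(-1)^n}2,0\Big)+\sum_k\mathbf K_k .$$
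Non-bold letters denote first components. For $u\in\mathcal U$ define $p^u$ by $v(p_k^u)=u_k$, and put
$$\delta p=p-p^u,\qquad \gamma_k=(1-u_k^2)^{-1/2},\qquad \Gamma_k=\min(\gamma_k,\gamma_{k+1}),\qquad \rho(a)=\sum_{k<n}e^{-\Gamma_ky_k}.$$
A *group* $G$ is a maximal set of indices with a common velocity $u_G$. Its Lorentz factor is $\gamma_G$.

**Definition.** A solution defined for large $t$ is a *$u$-multikink* if there are functions $x_1(t),\dots,x_n(t)$ with the following properties as $t\to\infty$.

- **(M1)** $\|\boldsymbol\phi(t)-\mathbf\Psi(x(t),p^u)\|\to0$ and $x_{k+1}-x_k\to\infty$.
- **(M2)** If there are at least two groups, then $x_k-u_kt=O(\sqrt t)$ for each $k$, and $\sum_{k\in G}(x_k-u_Gt)=O(1)$ for each group $G$.

For $u=0$ these are exactly the kink clusters of [JL]. For distinct velocities the definition includes the usual one, in which $x_k(t)=u_kt+\text{const}$.

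We fix the positions by symplectic orthogonality, as in [JL]. Let
$$\Omega(f,g)=\int f^1g^2-f^2g^1,\qquad \mathbf A_k=\partial_{a_k}\mathbf K_k,\qquad \mathbf B_k=\partial_{p_k}\mathbf K_k,\qquad \omega(z)h=\big(\Omega(\mathbf A_k,h),\Omega(\mathbf B_k,h)\big)_k ,$$
where superscripts denote components. Let $\mathcal V_u(\eta)$ be the set of states
$$\boldsymbol\phi=\mathbf\Psi(z)+h,\qquad \omega(z)h=0,\qquad d:=|\delta p|+\|h\|+\rho^{1/2}<\eta .$$
For small $\eta$ this set is open and the decomposition is unique (§2).

**Theorem 1.** There are $\eta,L,C>0$, depending only on $U,n,\bar u$, such that the following holds with $\mathcal A=\{a:\min_k y_k>L\}$.

**(a)** For each $(a^0,u)\in\mathcal A\times\mathcal U$ there is exactly one $u$-multikink that lies in $\mathcal V_u(\eta)$ for all $t\ge0$ and has $a(0)=a^0$. It satisfies
$$d(t)\le \frac{C}{\rho(a^0)^{-1/2}+t},\qquad \|h(t)\|\le C(1+t)^{-1.9}.$$

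**(b)** Every $u$-multikink coincides, for large times, with a time translate of one of these solutions.

**(c)** For each group $G$, the sum $\sum_{k\in G}(a_k(t)-u_Gt)$ converges. If $k$ is the $i$-th element of $G$ and $i<|G|$, then
$$\gamma_G\,y_k(t)=\log\frac{2\kappa^2t^2}{M\gamma_G^2\,i(|G|-i)}+o(1).$$

**(d)** Let $\Sigma(a^0,u)$ be the initial state of the solution in (a). Then $\Sigma$ is a homeomorphism of $\mathcal A\times\mathcal U$ onto its image, and each $\Sigma(\cdot,u)$ is a $C^\infty$ embedding.

**Corollary 2.** For each $u$, the initial states of the $u$-multikinks form an injectively immersed $C^\infty$ manifold of dimension $n$.

**Corollary 3.** Let $u_1<\dots<u_n$ and $x^\infty\in\mathbb R^n$. At most one solution satisfies $\|\boldsymbol\phi(t)-\mathbf\Psi(x^\infty+ut,p^u)\|\to0$. Hence the solution constructed in [CJ] is unique in the energy space.

Three things are new.

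1. For $u=0$, we obtain uniqueness for all separated positions, and smoothness of the manifold.
2. For distinct velocities, we obtain uniqueness without any rate of convergence.
3. For several clusters moving with different velocities, we obtain existence and classification, with constants that are uniform as velocities merge.

As in [JL, Theorem 3], the uniqueness in (a) concerns solutions that remain near multikink configurations for $t\ge0$. We make no claim about collisions. When there are several groups, we do not prove that (M2) follows from (M1).

### Method

The reduced system for the positions is $\mu a''=\nabla W(a)$, with a positive mass matrix $\mu$ and a *convex* function $W$. A maximum principle therefore compares trajectories far from the explicit solution used in [JL] (§5). A centre-of-energy identity removes the need for a rate (§4). Smoothness uses approximately invariant manifolds of arbitrary order (§7).

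We borrow several tools. The corrected momenta come from [JKL], as does the correction $\langle\Phi,g\rangle$ to the energy, which is attributed there to Martel. The piecewise affine velocity field comes from [MM1]. The backward construction follows [Me, Ma], with a topological argument as in [JL]. High-order approximate solutions are used in the spirit of [KMR].

## 2. Preliminaries

Constants depend only on $U,n,\bar u$ unless stated otherwise. The solutions in the proof take values near $[-1,1]$. We may therefore modify $U$ outside $[-2,2]$ so that the flow is global. The flow depends smoothly on the data. Set
$$\theta=0.95,\qquad \lambda=\max_k\frac{u_{k+1}-u_k}{y_k},\qquad s=\rho^\theta+\|h\|,$$
$$\Phi=\sum_kU'(K_k)-U'(\Psi),\qquad W(a)=2\kappa^2\sum_{k<n}\Gamma_k^{-1}e^{-\Gamma_ky_k}.$$
The function $W$ is convex, its derivatives are $O(\rho)$, and
$$u\cdot\nabla W\le0,\qquad \sum_k(n-k)\partial_{a_k}W=2\kappa^2\rho. \tag{2.1}$$
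Throughout, $d$ is small and $\mathbf Y_k$ stands for $\mathbf A_k$ or $\mathbf B_k$.

### Interactions

**Lemma 2.1.** The following functions are $O(\rho^\theta)$ in $L^1\cap L^\infty$, together with all their derivatives in $z$ and $x$: the function $\Phi$, the functions $\langle x-a_k\rangle(U''(\Psi)-U''(K_k))Y_k$, and products of components of $\mathbf Y_j$ and $\mathbf Y_k$ with $j\ne k$. Moreover, for every multi-index $\alpha$,
$$\partial_a^\alpha\big(\langle A_k,\Phi\rangle-\partial_{a_k}W\big)=O\big(\rho^\theta(\lambda+|\delta p|+\rho^{1/2})\big). \tag{2.2}$$

*Proof.* For $i<j$ let
$$E_{ij}=\exp\big(-0.99\gamma_i(x-a_i)_+-0.99\gamma_j(a_j-x)_+\big).$$
We have $\min(\gamma_i,\gamma_j)(a_j-a_i)\ge\min(\Gamma_iy_i,\Gamma_{j-1}y_{j-1})$. Hence $(a_j-a_i)^l\|E_{ij}\|_{L^1\cap L^\infty}\lesssim_l\rho^\theta$ for every $l$.

Fix $k$. Put $R_j=K_j-K_j(-\infty)$ for $j>k$ and $R_j=K_j-K_j(+\infty)$ for $j<k$, so that $\Psi=K_k+\sum_{j\neq k} R_j$. Write $[f]$ for $f$ times a smooth function of $K_1,\dots,K_n$. Taylor's formula gives
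$$\Phi=\Phi_++\Phi_-+[R_{k-1}R_{k+1}]+\sum_{|j-k|\ge2}[R_j],$$
$$\Phi_\pm=(1-U''(K_k))R_{k\pm1}+\big[R_{k\pm1}^2\,(K_k-K_k(\pm\infty))\big].$$
Here $\Phi_\pm$ is the interaction term of the two kinks $k$ and $k\pm1$ alone.

Using this on each $[a_k,a_{k+1}]$ and on the two outer half-lines gives $|\Phi|\lesssim\sum E_{ij}$. The other functions obey the same bound, since $|U''(\Psi)-U''(K_k)|\lesssim\sum|R_j|$. Differentiation only adds polynomial factors to the tails, and the factor $0.99$ absorbs them.

For (2.2), pair the expansion of $\Phi$ with $A_k$. The term $[R_{k-1}R_{k+1}]$ contributes $O(\rho^{2\theta})$.

A term $[R_j]$ with $j\ge k+2$ contributes $O(\|E_{kj}\|_{L^1})$. If all ratios of $\gamma_k,\dots,\gamma_j$ exceed $0.9$, this is $O(\rho^{1.7})$, because two gaps lie between $a_k$ and $a_j$. Otherwise $1\lesssim u_j-u_k\le\lambda(a_j-a_k)$, and it is $O(\lambda\rho^\theta)$.

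In $\langle A_k,\Phi_+\rangle$, replace both Lorentz factors by $\Gamma_k$. They change by $O(|\delta p|+\lambda y_k)$, so the error is admissible. With $y=\Gamma_ky_k$, the result equals
$$\kappa e^{-y}\int H'(1-U''(H))e^x\,dx+O(ye^{-2y})=2\kappa^2e^{-y}+O(ye^{-2y}),$$
because the integrand is $\partial_x\big((H'-H'')e^x\big)$. The terms on the left of $a_k$ are symmetric, with the opposite sign. Derivatives in $a$ preserve all these bounds. ∎

### Modulation

The momentum $-\int\phi_t\phi_x$ of $\mathbf K_k$ is $p_k$. Differentiating in $p_k$ gives $\Omega(\mathbf A_k,\mathbf B_k)=1$. By Lemma 2.1, $\omega\,\partial_z\mathbf\Psi$ is the standard symplectic matrix up to $O(\rho^\theta)$.

The implicit function theorem now gives the usual modulation lemma. For some $\eta_0>0$, the set $\mathcal V_u(\eta_0)$ is open, and $(z,h)$ is a uniquely determined smooth function of the state, independent of $u$. If $\varepsilon=\|\boldsymbol\phi-\mathbf\Psi(x,p^u)\|+\rho(x)^{1/2}$ is small, then $\boldsymbol\phi\in\mathcal V_u(\eta_0)$ and $d+|a-x|\lesssim\varepsilon$.

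Along a solution write $h=(g,\dot g)$ and $m=(m^a,m^p)=(a'-v,\,p')$. Then
$$h'=\mathcal Lh+(0,\Phi-N)-\partial_z\mathbf\Psi\cdot m,$$
where
$$\mathcal Lh=(\dot g,\ g_{xx}-U''(\Psi)g),\qquad N=U'(\Psi+g)-U'(\Psi)-U''(\Psi)g .$$
Let $\mathcal L_k$ be $\mathcal L$ with $K_k$ in place of $\Psi$. Differentiating the travelling wave equation gives
$$(\mathcal L_k+v_k\partial_x)\mathbf A_k=0,\qquad(\mathcal L_k+v_k\partial_x)\mathbf B_k=v'(p_k)\mathbf A_k. \tag{2.3}$$
Since $\mathcal L_k$ is skew for $\Omega$, the time derivative of $\omega h=0$ reads
$$\Omega(\mathbf Y_k,\partial_z\mathbf\Psi\cdot m)-\Omega(\partial_z\mathbf Y_k\cdot m,h)=\big\langle Y_k,\Phi-N-(U''(\Psi)-U''(K_k))g\big\rangle. \tag{2.4}$$
This defines a smooth function $m(z,h)$ for all small $h$, orthogonal or not. It satisfies $|m|\lesssim\rho^\theta+\|h\|^2$ and
$$(m_k^a,m_k^p)=\big(-\langle B_k,\Phi-N\rangle,\ \langle A_k,\Phi-N\rangle\big)+O\big(s(\rho^\theta+\|h\|^2)\big). \tag{2.5}$$

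With $\mu=\operatorname{diag}(M\gamma_k^3)$, equation (1.1) becomes
$$a'=u+\mu^{-1}\delta p+\mathcal R_1,\qquad p'=\nabla W(a)+\mathcal R_2,\qquad h'=\mathcal L(z)h+\mathcal R_3,\qquad\omega(z)h=0, \tag{2.6}$$
where
$$\mathcal R_1=v-u-\mu^{-1}\delta p+m^a,\qquad \mathcal R_2=m^p-\nabla W,\qquad \mathcal R_3=(0,\Phi-N)-\partial_z\mathbf\Psi\cdot m .$$
Note that $v-u-\mu^{-1}\delta p$ vanishes to second order at $\delta p=0$. By (2.4) and Lemma 2.1, for $F\in\{m,\mathcal R_2,\mathcal R_3\}$ and every $\alpha$,
$$\partial_z^\alpha F,\ \partial_z^\alpha D_hF=O(s),\qquad \partial_z^\alpha D_h^jF=O(1)\ \ (j\ge2),\qquad \partial_a^\alpha\mathcal R_2=O\big(s(\lambda+d)\big). \tag{2.7}$$

### Local identities and coercivity

Let $\Pi(\Psi,g)$ denote either $\frac12U''(\Psi)g^2$ (the *linear case*) or $U(\Psi+g)-U(\Psi)-U'(\Psi)g$ (the *nonlinear case*). For $w=(g,\dot g)$ set
$$e=\tfrac12(\dot g^2+g_x^2)+\Pi,\qquad q=\dot gg_x .$$
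If $g_t=\dot g+r^1$ and $\dot g_t=g_{xx}-\partial_g\Pi+r^2$, with $r=(r^1,r^2)$ continuous in $\mathcal E$, then
$$\begin{aligned}
e_t&=q_x+\Psi_t\,\partial_\Psi\Pi+\dot gr^2+g_xr^1_x+r^1\partial_g\Pi,\\
q_t&=(e-2\Pi)_x+\Psi_x\,\partial_\Psi\Pi+g_xr^2+\dot gr^1_x .
\end{aligned} \tag{2.8}$$
By density, these identities may be integrated against bounded Lipschitz weights.

The linear case is the equation $w'=\mathcal Lw+r$. We use the nonlinear case only for $w=h$. There $r=(0,\Phi)-\partial_z\mathbf\Psi\cdot m$ and $\partial_\Psi\Pi=N$.

**Lemma 2.2.** Let $R$ be large, let $d$ be small depending on $R$, and let $J_k=[a_k-R,a_k+R]$. For any interval $X\supset J_k$,
$$\int_{J_k}(e+v_kq)\ge c\|w\|_{J_k}^2-C\,\Omega_X(\mathbf B_k,w)^2-CR^{-1}\|w\|_X^2 ,$$
where $\Omega_X$ is $\Omega$ integrated over $X$ only. Outside $\bigcup J_k$ we have $\Pi\ge0$, and $e+\chi q\ge c(\dot g^2+g_x^2+g^2)$ whenever $|\chi|\le(1+\bar u)/2$.

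*Proof.* The last assertion holds because $U''(\Psi)$ is close to $1$ there.

On $J_k$ we may replace $\Pi$ by $\frac12U''(K_k)g^2$. Then
$$2(e+v_kq)=(\dot g+v_kg_x)^2+(1-v_k^2)g_x^2+U''(K_k)g^2 .$$
The integral of this over $\mathbb R$ is coercive modulo its kernel $\mathbb R\mathbf A_k$. Since $\Omega(\mathbf B_k,\mathbf A_k)=-1$, it is at least $c\|w\|^2-C\Omega(\mathbf B_k,w)^2$.

Choose $x_\pm$ with $R/2\le\pm(x_\pm-a_k)\le R$ and $g(x_\pm)^2\le2R^{-1}\|w\|^2_{J_k}$. Apply the last inequality to the function that equals $w$ on $[x_-,x_+]$ and $(g(x_\pm)e^{-|x-x_\pm|},0)$ outside. On the rest of $J_k$ use pointwise positivity. ∎

**Lemma 2.3.** Let $\varrho>0$ be $C^1$ on $[0,S)$, with $\int_t^S\varrho\le C\varrho(t)^{1/2}$ and $\varrho'\le C\varrho^{3/2}$. Then $\varrho(t)^{-1/2}\gtrsim_C\varrho(0)^{-1/2}+t$.

*Proof.* The function $F(t)=\int_t^S\varrho$ satisfies $(1/F)'\ge C^{-2}$, so $F(t)\le C^2/t$. The function $f=\varrho^{-1/2}$ satisfies $f'\ge-C$. Therefore
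$$\frac{2C^2}t\ge\int_{t/2}^t\frac{dt'}{(f(t)+C(t-t'))^2}=\frac{t/2}{f(t)(f(t)+Ct/2)} .$$
Thus $f(t)\gtrsim t$, and $f(0)\le f(t)+Ct\lesssim f(t)$. ∎

## 3. Uniform estimates

Call a solution in $\mathcal V_u(\eta_0)$ *$(C_*,T)$-tame on $[t_1,S)$* if
$$\rho(t_1)\le T^{-2}\qquad\text{and}\qquad d(t)\le \frac{C_*}{T+t-t_1}\quad\text{on }[t_1,S).$$
If $S<\infty$, we also require $\delta p(S)=0$ and $h(S)=0$. In this section $t_1=0$. We write $\tau=1+t$ and $\sigma=T+t$.

**Proposition 3.1.** There is $C_0\ge1$ with the following property. For each $C_*$ there is $T(C_*)$ such that, if $T\ge T(C_*)$, every $(C_*,T)$-tame solution satisfies (i) and (ii).

**(i)** It is $(C_0,T)$-tame, and $\lambda\le2/\tau$ and $s\lesssim\tau^{-0.6}\sigma^{-1.3}$.

**(ii)** Let $S=\infty$, $\beta\ge0.7$ and $t_0\ge0$. If $w'=\mathcal L(z(t))w+r$ on $[t_0,\infty)$ and $\|w\|=O(\tau^{-0.7})$, then
$$\sup_{t\ge t_0}\tau^\beta\|w\|\lesssim\sup_{t\ge t_0}\big(\tau^{\beta+1}\|r\|+\tau^\beta|\omega w|\big).$$

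*Proof.* Here $o(1)$ tends to $0$ as $T\to\infty$ with $C_*$ fixed, uniformly in $t$. The constants in $O_*$ may depend on $C_*$. Note that $\rho^\theta+|m|=O_*(\sigma^{-1.9})=o(1/\tau)$ and $y_k\gtrsim\log T$.

*Step 1: the gaps.* Let $\Delta=u_{k+1}-u_k>0$. We have $y_k'\ge\Delta-C'/\tau$, where $C'\ge1$ depends on $C_*$. For $\tau\le100C'/\Delta$ we have $y_k\ge100C'\ge\Delta\tau$ if $T$ is large. For larger $\tau$ we have $y_k'\ge0.99\Delta$. Hence $y_k\ge0.99\Delta\tau$ at all times, which bounds $\lambda$.

*Step 2: the energy inequality.* Fix a large $R$, independent of $C_*$. Let $\chi(t,\cdot)$ be continuous, equal to $v_k$ on $J_k$, affine between consecutive intervals $J_k$, and constant on the two outer half-lines. Step 1 and direct differentiation give
$$-o(1)/\tau\le\chi_x\le1.05/\tau,\qquad\chi_t+\chi\chi_x=O(|m|).$$
Moreover,
$$\Psi_t+\chi\Psi_x=\sum_k(\chi-v_k)\partial_xK_k+\partial_z\Psi\cdot m=O(R^{-1}\tau^{-1}+|m|).$$

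Let $I=\int(e+\chi q)$, in either the linear or the nonlinear case. Lemma 2.2 gives
$$c\|w\|^2\le I+C|\omega w|^2,\qquad\int_{\mathbb R\setminus\bigcup J_k}(e+\chi q)\le I+C|\omega w|^2+CR^{-1}\|w\|^2. \tag{3.1}$$
By (2.8),
$$I'=-\int\chi_x(e+\chi q-2\Pi)+\int(\chi_t+\chi\chi_x)q+\int(\Psi_t+\chi\Psi_x)\partial_\Psi\Pi+\mathcal S,$$
where
$$\mathcal S=\int\dot gr^2+g_xr^1_x+r^1\partial_g\Pi+\chi(g_xr^2+\dot gr^1_x).$$
On the support of $\chi_x$ we have $\Pi\ge0$. For large $R$ and then large $T$, (3.1) therefore yields
$$I'\ge-\frac{1.2}\tau I+\frac c\tau\|w\|^2-\frac C\tau|\omega w|^2+\mathcal S. \tag{3.2}$$

In the linear case $|\mathcal S|\lesssim\|w\|\|r\|$, so
$$(\tau^{1.2}I)'\ge-C\tau^{0.2}\big(\tau^2\|r\|^2+|\omega w|^2\big).$$
Integrating over $[t,\infty)$ and using (3.1) proves (ii).

*Step 3: the remainder.* Take $w=h$ in the nonlinear case. The part $(0,\Phi)$ of $r$ contributes to $\mathcal S$ the term
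$$\int\Phi(\dot g+\chi g_x)=\frac d{dt}\langle\Phi,g\rangle-\langle\Phi,r^1\rangle-\langle\Phi_t+(\chi\Phi)_x,g\rangle .$$
Since $\partial_{a_k}\Phi=(U''(K_k)-U''(\Psi))A_k$, Lemma 2.1 shows that
$$\Phi_t+(\chi\Phi)_x=\sum_k(v_k-\chi)\partial_{a_k}\Phi+\partial_z\Phi\cdot m+\chi_x\Phi=O_{L^2}(\rho^\theta/\tau).$$
Next,
$$-\langle\Phi,r^1\rangle=\sum_k\big(\langle\Phi,A_k\rangle m_k^a+\langle\Phi,B_k\rangle m_k^p\big)=O(\rho^\theta s^2),$$
because the leading terms cancel by (2.5).

The rest of $r$ is a combination of the $\mathbf Y_k$ with coefficients $O(|m|)$. In the contribution of $\mathbf Y_k$ to $\mathcal S$, replace $\chi$ by $v_k$ and $\partial_g\Pi$ by $U''(K_k)g$. This costs $O(\|h\|/\tau+\|h\|^2)$. What remains is $\Omega((\mathcal L_k+v_k\partial_x)\mathbf Y_k,h)$, which vanishes by (2.3).

Put $\tilde I=I-\langle\Phi,g\rangle$. By (3.2) and Young's inequality,
$$(\tau^{1.2}\tilde I)'\ge-C\tau^{0.2}\rho^{2\theta}.$$
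Also $\tau^{1.2}\tilde I\to0$ as $t\to S$, and $\|h\|^2\lesssim\tilde I+C\rho^{2\theta}$. Integration gives $s=O_*(\tau^{-0.6}\sigma^{-1.3})$.

*Step 4: the parameters.* By (2.7), $\mathcal R_2=O_*(\tau^{-1.6}\sigma^{-1.3})$. Let
$$\mathcal H=\sum_k\big(M\gamma(p_k)-u_kp_k-M/\gamma_k\big)-W(a).$$
The sum is comparable to $|\delta p|^2$, and its gradient is $v-u$. By (2.1),
$$\mathcal H'=-u\cdot\nabla W+(v-u)\cdot\mathcal R_2-m^a\cdot\nabla W\ge-O_*(\tau^{-1.6}\sigma^{-2.3}).$$
The limit of $\mathcal H$ at $S$ is nonpositive. Hence $|\delta p|^2\le C\varrho$, where $\varrho=\rho+\sigma^{-2}$. For large $T$, the constant $C$ does not depend on $C_*$.

Integrating $\sum(n-k)p_k'$ and using (2.1) gives
$$\int_t^S\rho\le C|\delta p(t)|+o(1/\sigma)\le C\varrho^{1/2}.$$
Since $u_{k+1}\ge u_k$, we have $y_k'\ge-C\varrho^{1/2}$, so $\varrho'\le C\varrho^{3/2}$. Lemma 2.3 gives $\varrho\le C\sigma^{-2}$. Thus $d\le C_0/\sigma$ with $C_0$ independent of $C_*$. Repeating Step 3 with $C_*=C_0$ completes (i). ∎

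## 4. Every multikink is tame

**Proposition 4.1.** Every $u$-multikink satisfies $d(t)=O(1/t)$.

*Proof.* In this proof $t$ is large and constants may depend on the solution. By the modulation lemma, $d\to0$ and (M2) holds with $a$ in place of $x$.

If there is one group, let $X_G=\mathbb R$. Otherwise let $X_G=\{|x-u_Gt|\le t^{3/4}\}$. Put
$$X=\bigcup_G X_G,\qquad D=|\delta p|^2+\rho+\|h\|_X^2 .$$
The tails of the kinks of $G$ are smaller than any power of $1/t$ outside $X_G$. We record the resulting errors as $O(t^{-10})$.

The energy density $\mathfrak e=\frac12(\phi_t^2+\phi_x^2)+U(\phi)$ and the momentum density $\mathfrak p=-\phi_t\phi_x$ satisfy $|\mathfrak p|\le\mathfrak e$ and
$$\mathfrak e_t+\mathfrak p_x=0,\qquad\mathfrak p_t+(\mathfrak e-2U(\phi))_x=0. \tag{4.1}$$
By (M1), $\int\mathfrak e=\sum M\gamma_k$ and $\int\mathfrak p=\sum p_k^u$. Also $\int_{X^c}\mathfrak e$ is comparable to $\|h\|^2_{X^c}$, up to $O(t^{-10})$.

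*Step 1: local energies.* Let $\mathcal I_G=\int_{X_G}(\mathfrak e-u_G\mathfrak p)-|G|M/\gamma_G$. We claim that, up to $O(t^{-10})$,
$$c\Big(\|h\|_{X_G}^2+\sum_{k\in G}\delta p_k^2\Big)-C\rho\le\mathcal I_G\le Cd^2. \tag{4.2}$$

Let $\mathbf\Psi_G$ be the configuration formed by the kinks of $G$ alone, with positions $a_k$ and momenta $p_k^u$. Let $\Phi_G$ be its interaction term. On $X_G$,
$$w:=\boldsymbol\phi-\mathbf\Psi_G=h+\sum_{k\in G}\big(\delta p_k\mathbf B_k+O(\delta p_k^2)\big)+O(t^{-10}).$$
Expand in $w$ the integral of
$$\mathfrak e-u_G\mathfrak p=\tfrac12(\phi_t+u_G\phi_x)^2+\tfrac12\gamma_G^{-2}\phi_x^2+U(\phi).$$

The zeroth-order term, integrated over $\mathbb R$, has $a_k$-derivative $-\langle \partial_{a_k}\Psi_G,\Phi_G\rangle=O(\rho)$ by (2.2). Increasing all gaps to infinity at unit speed shows that this term equals $|G|M/\gamma_G+O(\rho)$. The linear term is $-\int_{X_G}\Phi_Gw^1+O(t^{-10})$, and $\|\Phi_G\|_{L^2}\lesssim\rho^\theta$.

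For the quadratic term, orthogonality gives $\Omega_{X_G}(\mathbf B_k,w)=0$ and $\Omega_{X_G}(\mathbf A_k,w)=\delta p_k$, up to errors $o(\sum_{j\in G}|\delta p_j|)+O(t^{-10})$. The second relation makes $\|w\|_{X_G}^2$ comparable to the bracket in (4.2). The first relation and Lemma 2.2 give coercivity. This proves (4.2).

*Step 2: a corrected momentum.* For each $\varepsilon>0$ there is a function $P(t)$ such that
$$|P|\lesssim D^{1/2},\qquad P'\ge2\kappa^2\rho-\varepsilon D-O(t^{-10}). \tag{4.3}$$
To construct it, take $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For a large constant $R'$, set
$$\zeta=\sum_k(n-k)\psi\Big(\frac{x-a_k}{R'}\Big),\qquad P=\sum_k(n-k)\delta p_k-\int\zeta\,\dot gg_x .$$
Up to $O(t^{-10})$, equation (2.4) involves $h$ only on $X$. Since $\lambda\lesssim1/t$, Young's inequality gives $\lambda\rho^\theta\lesssim\rho t^{-1/2}+t^{-10}$. Thus (2.2) and (2.5) give
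$$p_k'=\partial_{a_k}W+\int N\partial_xK_k+o(D)+O(t^{-10}).$$
By (2.8),
$$\frac d{dt}\int\zeta\,\dot gg_x=\int\zeta N\Psi_x+O(D/R')+o(D)+O(t^{-10}).$$
The terms containing $N$ cancel up to $O(D/R'+t^{-10})$. Now (2.1) gives (4.3).

*Step 3: if there are several groups, then $\int^\infty d^2\,dt<\infty$.* Let $\varphi_G(t,\cdot)$ be continuous, equal to $x-u_Gt$ on $X_G$, zero for $|x-u_Gt|\ge t^{7/8}$, and affine on the two remaining intervals. Outside $X_G$ its first derivatives are $o(1)$. Define
$$V=\sum_Gu_G\gamma_G^2\int\varphi_G\,\mathfrak e .$$
By (4.1),
$$V'=\sum_Gu_G\gamma_G^2\int_{X_G}(\mathfrak p-u_G\mathfrak e)+o(1)\int_{X^c}\mathfrak e .$$
We have the identity $\mathfrak e=\gamma_G^2(\mathfrak e-u_G\mathfrak p)+u_G\gamma_G^2(\mathfrak p-u_G\mathfrak e)$. Conservation of energy therefore reads
$$-V'=\sum_G\gamma_G^2\mathcal I_G+(1+o(1))\int_{X^c}\mathfrak e .$$
By (4.2) and (4.3), for large $C_1$ and then small $\varepsilon$,
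$$(C_1P-V)'\ge cd^2-O(t^{-10}).$$

We now bound $V$. For a large constant $C$, consider the region $|x-u_Gt|\le C\sqrt t$. There $\mathfrak e$ differs by $O(d+t^{-10})$ in $L^1$ from the sum of the energy densities of the kinks of $\mathbf\Psi_G$. Each of these densities is even about $a_k$ and has integral $M\gamma_G$. On the rest of the support of $\varphi_G$, the energy is $O(d^2+t^{-10})$. Hence
$$\int\varphi_G\,\mathfrak e=M\gamma_G\sum_{k\in G}(a_k-u_Gt)+O(1+t^{1/2}d+t^{3/4}d^2).$$
The sum is bounded by (M2). So $F(t)=\int_{t_0}^td^2$ satisfies
$$F\lesssim1+(tF')^{1/2}+t^{3/4}F' .$$
If $F\to\infty$, this forces $tF'/F\to\infty$, so $F$ grows faster than any power of $t$. This is impossible because $d\to0$.

*Step 4: $d^2\lesssim\rho+t^{-2}$.* If there is one group, the conservation laws give $\mathcal I_G=0$, and (4.2) suffices.

Otherwise let $\chi$ be continuous, equal to $u_G$ on $X_G$, affine between these intervals, and constant on the outer half-lines. Set
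$$\mathcal I=\int(\mathfrak e-\chi\mathfrak p)-\sum_k\frac M{\gamma_k}=\sum_G\mathcal I_G+\int_{X^c}(\mathfrak e-\chi\mathfrak p).$$
Between the intervals $X_G$ we have $\chi_x=t^{-1}+O(t^{-5/4})$ and $\chi_t+\chi\chi_x=O(t^{-5/4})$. By (4.1) and $U\ge0$,
$$\mathcal I'\ge-\frac{1+Ct^{-1/4}}t\int_{X^c}(\mathfrak e-\chi\mathfrak p).$$
Equivalently,
$$(t\mathcal I)'\ge(1+Ct^{-1/4})\sum_G\mathcal I_G-Ct^{-1/4}\mathcal I .$$
Let $\mathcal J=t\mathcal I+C_1P$, again with large $C_1$ and then small $\varepsilon$. By (4.2) and (4.3),
$$\mathcal J'+Ct^{-5/4}\mathcal J\ge cD-C't^{-5/4}D^{1/2}-O(t^{-10})\ge-C''t^{-5/2}.$$
Step 3 gives $\liminf td^2=0$, so $\liminf\mathcal J\le0$. The integrating factor is bounded above and below, so $\mathcal J\le Ct^{-3/2}$. Together with (4.2) this yields
$$cd^2-C\rho\le Cd/t+Ct^{-5/2},$$
which proves the claim.

*Step 5: conclusion.* Let $\varrho=\rho+t^{-2}$. By Step 4 and (4.3) with a smaller $\varepsilon$, we have $P'\ge\kappa^2\rho-t^{-2}$. Since $P\to0$, it follows that $\int_t^\infty\varrho\lesssim\varrho^{1/2}$. Also $y_k'\ge-Cd$, so $\varrho'\le C\varrho^{3/2}$. Lemma 2.3 finishes the proof. ∎

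Fix a large $T_1\ge T(2C_0)$, subject also to Proposition 5.2 below, and put $\eta=1/T_1$. From now on, *tame* means $(C_0,T_1)$-tame.

**Corollary 4.2.** A $u$-multikink that lies in $\mathcal V_u(\eta)$ for all $t\ge0$ is tame on $[0,\infty)$.

*Proof.* Suppose $d\le C_*/t$ for large $t$. Take $T\ge\max(T_1,T(C_*))$. For large $t_1$, the solution is $(C_*,T)$-tame on $[t_1,\infty)$. By Proposition 3.1 it is tame there.

The set of $t_1\ge0$ for which the solution is tame on $[t_1,\infty)$ is closed. If $t_1>0$ belongs to it, then by continuity the solution is $(2C_0,T_1)$-tame from a slightly earlier time. It is then tame from that time. Hence the set contains $0$. ∎

## 5. Uniqueness

For $0<\epsilon\le0.1$, $\beta\ge0.7$ and $t_0\ge0$, put
$$\|(\alpha,\pi,w)\|_{\epsilon,\beta}=\sup_{t\ge t_0}\big(\tau^{-\epsilon}|\alpha|+\tau^{1-\epsilon}|\pi|+\tau^\beta\|w\|\big).$$

**Lemma 5.1.** Let $z(t)$ be the parameters of a tame solution on $[0,\infty)$. Let $\Lambda(t)$ be symmetric nonnegative matrices with $|\Lambda|\lesssim\tau^{-2}$. Suppose that
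$$\alpha'=\mu^{-1}\pi+r_1,\qquad\pi'=\Lambda\alpha+r_2,\qquad w'=\mathcal L(z)w+r_3,\qquad\omega(z)w=r_4 \tag{5.1}$$
and that $\|(\alpha,\pi,w)\|_{\epsilon,\beta}<\infty$. Then, uniformly in $t_0$,
$$\|(\alpha,\pi,w)\|_{\epsilon,\beta}\lesssim_\epsilon|\alpha(t_0)|+\mathfrak r,$$
where
$$\mathfrak r=\sup_{t\ge t_0}\big(\tau^{1-\epsilon}|r_1|+\tau^{2-\epsilon}|r_2|+\tau^{\beta+1}\|r_3\|+\tau^\beta|r_4|\big).$$

*Proof.* The bound on $w$ is Proposition 3.1(ii). Let $\xi=\mu^{1/2}\big(\alpha-\int_{t_0}^tr_1\big)$. Then
$$\xi''=\mu^{-1/2}\Lambda\mu^{-1/2}\xi+O_\epsilon(\mathfrak r\,\tau^{\epsilon-2}).$$
In the sense of distributions, $|\xi|''\ge\xi\cdot\xi''/|\xi|$, where the right side is read as $0$ at zeros of $\xi$. Since $\Lambda\ge0$, the function $|\xi|-C_\epsilon\mathfrak r\,\tau^\epsilon$ is convex for large $C_\epsilon$. It is $o(t)$, so it is nonincreasing. This bounds $\alpha$. Finally, $\pi=-\int_t^\infty(\Lambda\alpha+r_2)$. ∎

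**Proposition 5.2.** If $T_1$ is large, any two tame solutions on $[0,\infty)$ with the same $u$ satisfy, with $t_0=0$,
$$\|(a^\sharp-a,\ p^\sharp-p,\ h^\sharp-h)\|_{0.1,\,0.7}\lesssim|a^\sharp(0)-a(0)| .$$

*Proof.* Call the difference $(\alpha,\pi,w)$ and its norm $\Delta$. Tameness gives $|\alpha'|\lesssim1/\tau$, so $\Delta<\infty$. By (2.6), the difference solves (5.1) with
$$\Lambda=\int_0^1\nabla^2W(a+\vartheta\alpha)\,d\vartheta\ge0 .$$
Here $r_1,r_2$ are the differences of $\mathcal R_1,\mathcal R_2$, and
$$r_3=(\mathcal L(z^\sharp)-\mathcal L(z))h^\sharp+\mathcal R_3^\sharp-\mathcal R_3,\qquad r_4=(\omega(z)-\omega(z^\sharp))h^\sharp .$$

The quantities $\rho,\lambda,|\delta p|,\|h\|$ are convex in $(z,h)$. So the bounds of Proposition 3.1(i) hold on the whole segment between the two solutions. In particular $|\Lambda|\lesssim\tau^{-2}$. With $\varepsilon=T_1^{-0.1}$, we also have $s\lesssim\varepsilon\tau^{-1.8}$, $\lambda+d\lesssim1/\tau$ and $d\lesssim\varepsilon$ on this segment. The mean value theorem and (2.7) give
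$$|r_1|\lesssim\varepsilon\Delta\tau^{-0.9},\qquad|r_2|\lesssim\varepsilon\Delta\tau^{-2.5},\qquad\|r_3\|+|r_4|\lesssim\varepsilon\Delta\tau^{-1.7}.$$
Lemma 5.1 yields $\Delta\lesssim|\alpha(0)|+\varepsilon\Delta$, with a constant independent of $T_1$. For large $T_1$ the last term is absorbed. ∎

Together with Corollary 4.2, this proves that **a $u$-multikink lying in $\mathcal V_u(\eta)$ for all $t\ge0$ is determined by $a(0)$.**

## 6. Existence, asymptotics and continuity

Choose $L$ so that $T:=\rho(a^0)^{-1/2}\ge2C_0T_1$ for all $(a^0,u)\in\mathcal A\times\mathcal U$.

**Existence.** For $S\ge0$ and $b\in\mathbb R^n$, consider the solution with $\boldsymbol\phi(S)=\mathbf\Psi(b,p^u)$. Let $\mathcal D$ be the set of $(S,b)$ for which this solution lies in $\mathcal V_u(2C_0/(T+t))$ at every $t\in[0,S]$. This set is relatively open. On it define the continuous map
$$f(S,b)=a(0)-a^0 .$$

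At a zero of $f$ the solution is $(2C_0,T)$-tame, hence $(C_0,T)$-tame. Also $|b-a^0|\lesssim S$. By continuous dependence, the zeros with $S\le S_0$ form a compact subset of $\mathcal D$ for every $S_0$. Therefore the Brouwer degree of $f(S,\cdot)$ at $0$ does not depend on $S$. Since $f(0,b)=b-a^0$, this degree is $1$. Thus $f(S,\cdot)$ has a zero for every $S$.

Let $S\to\infty$. Along a subsequence, the parameters $z$ converge locally uniformly and $h(t)$ converges weakly for each $t$. The fields then converge locally uniformly, so the limit solves (1.1). The orthogonality conditions and the bound $d\le C_0/(T+t)\le\eta/2$ pass to the limit. The limit is tame and satisfies (M1). Proposition 3.1 gives the bound on $h$.

**Asymptotics.** For any tame solution, $|a'-u|\lesssim1/t$, so $a-ut=O(\log t)$. Also $\mathcal R_1=O(t^{-1.9})$ and $\mathcal R_2=O(t^{-2.9})$. Hence $\tilde a=a+\int_t^\infty\mathcal R_1$ satisfies
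$$\mu\tilde a''=\nabla W(\tilde a)+O(t^{-2.9}),\qquad\tilde a'\to u,\qquad \tilde a-a\to0 .$$
Forces between different groups are exponentially small, and forces inside a group sum to zero. So $\sum_{k\in G}(a_k-u_Gt)$ converges. In particular (M2) holds, which completes the proof of (a).

The equations of a single group, without error terms, have an exact solution $\bar a$ of the form
$$\bar a_i=u_Gt+\gamma_G^{-1}(2i-|G|-1)\log t+c_i,\qquad 2\kappa^2e^{-\gamma_G\bar y_i}=M\gamma_G^2\,i(|G|-i)\,t^{-2}.$$
Let $\xi$ be the mean-zero part of $\tilde a-\bar a$ on $G$. Then $\xi''=\Lambda\xi+O(t^{-2.9})$, where $\Lambda\ge0$ is a multiple of an averaged Hessian.

As in Lemma 5.1, $F=|\xi|+Ct^{-0.9}$ is convex and nonincreasing. Thus $|\xi|$ has a finite limit. Since $\xi$ is bounded, $\Lambda\ge ct^{-2}$ on mean-zero vectors, and so $F''\ge ct^{-2}|\xi|$. A bounded convex function has $\int^\infty tF''<\infty$. Hence $\xi\to0$, which proves (c).

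**Completeness.** Any $u$-multikink eventually stays in $\mathcal V_u(\eta)$ and has $a(t)\in\mathcal A$. So (b) follows from (a).

**Continuity.** Let $(a^0_j,u_j)\to(a^0,u)$ in $\mathcal A\times\mathcal U$, and let $\boldsymbol\phi_j\,$ and $\boldsymbol\phi$ be the corresponding initial states. As in the existence proof, every subsequential weak limit of the solutions is tame for $u$ and has initial positions $a^0$. By Proposition 5.2, $\boldsymbol\phi_j-\boldsymbol\phi\rightharpoonup0$.

The difference $\phi_j-\phi$ is uniformly small and tends to $0$ locally uniformly. Outside a compact set, $U''(\phi)$ is close to $1$. Taylor expansion of the total energy $E$ therefore gives
$$E(\boldsymbol\phi_j)-E(\boldsymbol\phi)\ge c\|\boldsymbol\phi_j-\boldsymbol\phi\|^2+o(1).$$
The energy equals $\sum M\gamma_k$, which is continuous in $u$. So the convergence is strong and $\Sigma$ is continuous.

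The state determines $a^0$ continuously. It also determines $u=\lim a(t)/t$, which ranges over a compact set. Hence $\Sigma$ is a homeomorphism onto its image.

## 7. Smoothness

In (2.6), each derivative with respect to the data costs a power of $t$ in the bound for $h$. We first subtract a function of $z$ from $h$, so that the new remainder decays as fast as we wish.

Fix $u$, and let $a^0$ vary in a small ball in $\mathcal A$. Constants may now depend on $u$, on the ball, and on the order of differentiation. For large $t$, the point $z(t)$ lies in the convex set
$$\mathcal Z_t=\{z:\ |a-ut|\le C\log t,\ \ \rho\le Ct^{-2},\ \ |\delta p|\le C/t\}.$$
On this set $\lambda\lesssim1/t$. For a smooth function $f(z)$, write $f=\mathcal O(t^{-r})$ if
$$\partial_a^\alpha(t^{-1}\partial_p)^{\alpha'}f=O(t^{-r+\delta})\quad\text{on }\mathcal Z_t,\qquad\text{for all }\alpha,\alpha'\text{ and all }\delta>0 .$$
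Let $Z(z,h)=(v,0)+m(z,h)$, so that $z'=Z$. Define
$$\operatorname{Res}(Q)=\mathcal LQ+\mathcal R_3(z,Q)-\partial_zQ\cdot Z(z,Q).$$

**Lemma 7.1.** For every $r$ there is a smooth function $Q(z)$, defined near $\mathcal Z_t$ for all large $t$ and taking values in pairs of Schwartz functions, such that
$$Q=\mathcal O(t^{-1.9}),\qquad\omega Q=\mathcal O(t^{-r}),\qquad\operatorname{Res}(Q)=\mathcal O(t^{-r}).$$
Here $Q$ and $\operatorname{Res}(Q)$ are measured in $\mathcal E$.

*Proof.* Suppose first that there is one group. We measure functions in all Schwartz seminorms centred at $u_Gt$. The pointwise bounds in the proof of Lemma 2.1 give $\Phi=\mathcal O(t^{-1.9})$. The functions $U''(\Psi)-1$ and $\partial_z\mathbf\Psi$ are $\mathcal O(1)$.

We construct $Q$ with $\omega Q=0$ and with the translation covariance $(\partial_x+\sum\partial_{a_k})Q=0$. For such $Q$, the definition (2.4) of $m$ implies $\omega\operatorname{Res}(Q)=0$. Covariance implies
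$$\operatorname{Res}(Q)=(\mathcal L+u_G\partial_x)Q+\mathcal R_3(z,Q)-\partial_aQ\cdot(v-u+m^a)-\partial_pQ\cdot m^p. \tag{7.1}$$

Start with $Q=0$, whose residual is $\mathcal O(t^{-1.9})$. Suppose that $Q=\mathcal O(t^{-1.9})$ and $\operatorname{Res}(Q)=\mathcal O(t^{-r})$, with $r\ge1.9$. We solve
$$(\mathcal L+u_G\partial_x)Q_1-\partial_z\mathbf\Psi\cdot c=-\operatorname{Res}(Q),\qquad\omega Q_1=0 \tag{7.2}$$
for $(Q_1,c)\in\mathcal E\times\mathbb R^{2n}$.

By Lemma 2.2, the form $\Omega((\mathcal L+u_G\partial_x)w,w)=2\int(e+u_Gq)$ is uniformly coercive on $\ker\omega$. By Lax–Milgram, the left side of (7.2) defines an isomorphism onto $(L^2\times H^{-1})\times\mathbb R^{2n}$ with uniformly bounded inverse. The $z$-derivatives of this isomorphism are bounded. So $(Q_1,c)=\mathcal O(t^{-r})$ in $\mathcal E\times\mathbb R^{2n}$, and $Q_1$ is covariant by uniqueness.

To obtain Schwartz bounds, move $c$ and the potential $U''(\Psi)-1$ to the right side of (7.2). The remaining operator has constant coefficients, and its symbol has determinant $1+(1-u_G^2)\xi^2$. Its inverse preserves polynomial weights, and its first component gains two derivatives on inputs $(0,f)$. Iterating, also for the $z$-derivatives of the equation, gives $Q_1=\mathcal O(t^{-r})$ in all Schwartz seminorms.

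We have $v-u=\mathcal O(t^{-1})$ and $m=\mathcal O(t^{-1.9})$. By (7.1) and (2.7),
$$\operatorname{Res}(Q+Q_1)=\partial_z\mathbf\Psi\cdot c+\mathcal O(t^{-r-0.9}).$$
Applying $\omega$ shows that $c=\mathcal O(t^{-r-0.9})$. So each step gains a factor $t^{-0.9}$, and finitely many steps suffice.

For several groups, add the functions constructed for each group separately. Different groups are at distance at least $ct$ from each other. Every cross term in $\omega Q$, in (2.4) and in $\operatorname{Res}(Q)$ contains a kink tail or a Schwartz tail evaluated at a distance comparable to $t$ or larger. These terms are $\mathcal O(t^{-r})$ for every $r$. ∎

Fix an integer $J\ge2$. Put $\nu=2J+3$, $\epsilon=1/(10J)$ and $\beta_j=\nu-2j$. Take $Q$ from Lemma 7.1 with $r=\nu+2$, and set $\tilde h=h-Q(z)$. Then $\Xi=(a,p,\tilde h)$ satisfies
$$a'=u+\mu^{-1}\delta p+\tilde{\mathcal R}_1,\qquad p'=\nabla W+\tilde{\mathcal R}_2,\qquad\tilde h'=\mathcal L\tilde h+\tilde{\mathcal R}_3,\qquad\omega\tilde h=\tilde{\mathcal R}_4. \tag{7.3}$$
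Here $\tilde{\mathcal R}_i=\mathcal R_i(z,Q+\tilde h)$ for $i=1,2$, $\tilde{\mathcal R}_4=-\omega Q$, and
$$\tilde{\mathcal R}_3=\mathcal LQ+\mathcal R_3(z,Q+\tilde h)-\partial_zQ\cdot Z(z,Q+\tilde h).$$
By (2.7) and Lemma 7.1, at $\tilde h=0$ we have
$$\tilde{\mathcal R}_1=\mathcal O(t^{-1.9}),\qquad\tilde{\mathcal R}_2=\mathcal O(t^{-2.9}),\qquad\tilde{\mathcal R}_3,\tilde{\mathcal R}_4=\mathcal O(t^{-\nu-2}),\qquad D_{\tilde h}\tilde{\mathcal R}_i=\mathcal O(t^{-1.9}). \tag{7.4}$$
Higher derivatives in $\tilde h$ are $\mathcal O(1)$ for small $\tilde h$.

Along the solution, $\|\tilde h\|\lesssim t^{-1.85}$, and so $\|\tilde{\mathcal R}_3\|\lesssim t^{-\nu-1}+t^{-1.8}\|\tilde h\|$. Repeated use of Proposition 3.1(ii) gives
$$\|\tilde h\|\lesssim t^{-\nu}. \tag{7.5}$$

Take $t_0$ large, depending on $J$. The map $a^0\mapsto b:=a(t_0)$ is Lipschitz by Proposition 5.2. It is injective by uniqueness from time $t_0$ and reversibility of the flow. By invariance of domain, we may parametrize our solutions locally by $b$ in a ball.

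**Claim.** For $1\le j\le J$, the map $b\mapsto\Xi(t)$ is $C^{j-1}$ for each $t\ge t_0$, and
$$\|\partial_b^{j-1}\Xi(b^\sharp)-\partial_b^{j-1}\Xi(b)\|_{j\epsilon,\,\beta_j}\lesssim|b^\sharp-b| .$$

*Proof.* Consider the linearization of (7.3) at a point of the segment between two solutions. By (7.4) and (7.5), it has the form (5.1) with $\Lambda=\nabla^2W$ and
$$\begin{aligned}
|r_1|+t|r_2|&\lesssim t^{-1.8}(|\alpha|+t|\pi|)+t^{-0.8}\|w\|,\\
\|r_3\|+|r_4|&\lesssim t^{-\nu}(|\alpha|+t|\pi|)+t^{-1.8}\|w\| .
\end{aligned}$$
These terms contribute at most $Ct_0^{-1/2}\|(\alpha,\pi,w)\|_{j\epsilon,\beta_j}$ to $\mathfrak r$. For large $t_0$ they can be absorbed in Lemma 5.1.

For $j=1$, the difference of two solutions has finite norm by (7.5). By the mean value theorem, it solves (5.1) with an averaged Hessian and with the same error bounds. Lemma 5.1 gives the claim.

Let $j\ge2$ and assume the claim for smaller indices. By Rademacher's theorem for Hilbert-valued maps, $\partial_b^{j-1}\Xi(t_0)$ exists for almost every $b$. At such $b$, smoothness of the flow shows that $\partial_b^{j-1}\Xi(t)$ exists for all $t\geq t_0$ and solves the differentiated system. By induction,
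$$\|\partial_b^i\Xi\|_{i\epsilon,\beta_i}\lesssim1\qquad(1\le i\le j-1).$$

Let $(\alpha,\pi,w)$ be the difference of $\partial_b^{j-1}\Xi$ at two such points $b,b^\sharp$. It has finite $\|\cdot\|_{j\epsilon,\beta_j}$ norm, and $\alpha(t_0)=0$. It solves the linearized system with additional terms.

By the chain rule and the mean value theorem, each additional term is a derivative of order at least two of the system (7.3), applied to derivatives of $\Xi$ and to exactly one difference. Count a difference of $\partial_b^{i-1}\Xi$ as having order $i$. The orders are then less than $j$, and they sum to $j$.

A factor of order $i$ has $z$-component $O(t^{i\epsilon})$ in the norm $|\alpha|+t|\pi|$. Its $\tilde h$-component is $O(t^{-\beta_{j-1}})$. The difference carries an extra factor $|b^\sharp-b|$. After dividing by this factor, we obtain the following bounds.

- Terms containing an $\tilde h$-component are $O(t^{0.2-\beta_{j-1}})$. This is $O(t^{-\beta_j-1})$, and $\beta_j\ge3$.
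- The other terms are $O(t^{j\epsilon-1})$ in the equation for $a$.
- They are $O(t^{j\epsilon-2})$ in the equation for $p$, by (7.4) and because all derivatives of $W$ are $O(t^{-2})$.
- They are $O(t^{0.2-\nu})$ in the last two equations, by (7.4) and (7.5).

Lemma 5.1 now gives the asserted Lipschitz bound on a set of full measure. A Lipschitz map whose derivative agrees almost everywhere with a Lipschitz map is $C^{1,1}$. This completes the induction. ∎

Thus $b\mapsto\boldsymbol\phi(t_0)$ is $C^{J-1}$. By smoothness of the flow, so are $b\mapsto\boldsymbol\phi(0)$ and $b\mapsto a^0$. The last map has a Lipschitz inverse, so its differential is invertible. Hence $\Sigma(\cdot,u)$ is $C^{J-1}$, for every $J$. It is an embedding because the smooth map $\boldsymbol\phi\mapsto a$ is a left inverse. Theorem 1 is proved. ∎

## 8. Proofs of the corollaries

*Proof of Corollary 2.* Let $\mathcal F_t$ be the flow of (1.1). It is a diffeomorphism between open sets wherever it is defined. By Theorem 1(b), the set in question is covered by the smooth embeddings $\mathcal F_{-t}\circ\Sigma(\cdot,u)$, $t\ge0$.

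Suppose that $\mathcal F_t\Sigma(a^*,u)\in\Sigma(\mathcal A,u)$ for some $t\ge0$. By uniqueness, $\mathcal F_t\Sigma(a^0,u)=\Sigma(a(t),u)$ for all $a^0$ near $a^*$. The transition map $a^0\mapsto a(t)$ is smooth. Its differential is injective, because the left side is an immersion. So these charts are smoothly compatible. ∎

*Proof of Corollary 3.* Any two such solutions are $u$-multikinks. After a common time translation, both are tame. Theorem 1(a), applied from each late time, gives $d\lesssim\rho^{1/2}\lesssim e^{-ct}$.

Let $(\alpha,\pi,w)$ be their difference. Since $\alpha\to0$ and $\alpha'=O(e^{-ct})$, the quantity
$$\Delta=\sup_{t\ge t_0}\tau\big(|\alpha|+|\pi|+\|w\|\big)$$
is finite. As in the proof of Proposition 5.2, the difference solves (5.1). Now $\Lambda\alpha$ and all the $r_i$ are $O(e^{-ct}\Delta)$. Integrate the first two equations from infinity, and apply Proposition 3.1(ii) with $\beta=1$. This gives $\Delta\lesssim e^{-ct_0/2}\Delta$. Hence $\Delta=0$ for large $t_0$. ∎
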